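# A short proof of the ergodic theorems for Cesàro eventually continuous Feller semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main results of Gong, Liu, Liu and Liu (arXiv:2412.19029, Theorems 1.1–1.3). The hard step there is tightness of the Cesàro averages, proved by nested subsequence constructions. We instead show directly that the averages of each test function converge, using Baire's theorem and the mean ergodic theorem for a finitely additive invariant mean. The remaining assertions follow from a maximum principle. We also show that the assertion on the Cesàro e-property is false as printed, because of times near zero, and we prove its sharp correct form.

## 1. Introduction

### 1.1 Setting

Let $(X,\rho)$ be a complete separable metric space. Write $B_b$, $C_b$ and $L_b$ for the bounded Borel, bounded continuous and bounded Lipschitz real functions on $X$. Invariant measures are always probability measures, and $\nu(g)=\int g\,d\nu$.

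Let $(P_t)_{t\ge0}$ be a semigroup of Markov kernels with $P_tC_b\subset C_b$, and put
$$Q_t=\frac1t\int_0^tP_s\,ds\qquad(t>0).$$
As this definition requires, $s\mapsto P_sf(x)$ is assumed measurable for $f\in C_b$. Together with continuity in $x$, this makes the kernels jointly measurable.

We use the following terms.

- The semigroup is *Cesàro eventually continuous* (CEC) at $z$ if
$$\lim_{x\to z}\ \limsup_{t\to\infty}|Q_tf(x)-Q_tf(z)|=0\qquad\text{for all }f\in L_b.$$
- It has the *Cesàro e-property* at $z$ if the same holds with $\sup_{t>0}$ in place of $\limsup_{t\to\infty}$.
- It is *weakly-\* mean ergodic* if there is an invariant $\mu$, necessarily unique, such that $\nu Q_t\to\mu$ weakly for every probability measure $\nu$.
- It is *stochastically continuous* if $P_tf\to f$ pointwise as $t\downarrow0$ for all $f\in C_b$. It is *strongly* stochastically continuous if this convergence is uniform.
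- An invariant $\mu$ is *ergodic* if $\mu(A)\in\{0,1\}$ whenever $P_t1_A=1_A$ $\mu$-a.e. for every $t$.

Set $\mathcal T=\{x:\{Q_t(x,\cdot)\}_{t\ge1}\text{ is tight}\}$. The three lower bound conditions at a point $z$ require, for every open ball $B$ centred at $z$:
$$
\begin{aligned}
(\mathcal C_1)\quad&\limsup_{t\to\infty}Q_t(z,B)>0;\\
(\mathcal C_2)\quad&\limsup_{t\to\infty}Q_t(x,B)>0\quad\text{for every }x\in X;\\
(\mathcal C_3)\quad&\inf_{x\in X}\limsup_{t\to\infty}Q_t(x,B)>0.
\end{aligned}
$$
Clearly $(\mathcal C_3)\Rightarrow(\mathcal C_2)\Rightarrow(\mathcal C_1)$.

### 1.2 The theorems

**Theorem 1.** *Suppose the semigroup is CEC at a point $z$.*

**(A)** *If $(\mathcal C_1)$ holds at $z$, or $z$ lies in the support of an invariant measure, then $z\in\mathcal T$ and $Q_t(z,\cdot)$ converges weakly to an invariant measure $\mu_z$ as $t\to\infty$.*

**(B)** *If $z\in\operatorname{supp}\mu$ with $\mu$ ergodic, then $\mu_z=\mu$.*

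**(C)** *If $(\mathcal C_2)$ holds at $z$, then $\mu_z$ is the only invariant measure and $z\in\operatorname{supp}\mu_z$. Moreover $\nu Q_t\to\mu_z$ weakly for every probability measure $\nu$ with $\operatorname{supp}\nu\subset\mathcal T$.*

**(D)** *If $(\mathcal C_3)$ holds at $z$, the semigroup is weakly-\* mean ergodic. Conversely, every weakly-\* mean ergodic semigroup is CEC everywhere and satisfies $(\mathcal C_3)$ at each point of the support of its invariant measure.*

**Theorem 2.** *Let $\mu$ be ergodic, and suppose the semigroup is CEC at every point of $Y=\operatorname{supp}\mu$. Then for all $f\in C_b$ and $\tau>0$, the family $\{Q_tf|_Y\}_{t\ge\tau}$ is equicontinuous on $Y$.*

*If the semigroup is also stochastically continuous, it has the Cesàro e-property at a point $x\in\operatorname{Int}Y$ if and only if*
$$Q_tf(y)\to f(x)\quad\text{as }(t,y)\to(0^+,x),\qquad\text{for all }f\in L_b.\tag{J}$$
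*In particular, strong stochastic continuity gives the Cesàro e-property on $\operatorname{Int}Y$.*

These correspond as follows to the main results of [1], where CEC is assumed on all of $X$.

| In [1] | Here |
|---|---|
| Theorems 1.1(i) and 1.2(i) | Theorem 1(A) |
| Theorem 1.1(ii) | Theorem 1(B) |
| Theorem 1.1(iii) | Theorem 2 |
| Theorem 1.2(ii) | Theorem 1(C) |
| Theorem 1.3 | Theorem 1(D) |

There are two departures from the printed statements. Both concern only $t\downarrow0$, and Section 5 shows that both are forced.

1. Theorem 1.1(iii) of [1] claims the Cesàro e-property on $\operatorname{Int}Y$ under pointwise stochastic continuity. **This is false** (Example 1). The proof in [1] treats bounded times by quoting [9], where the relevant result (Lemma 2.3 of the arXiv version) assumes strong stochastic continuity. Theorem 2 covers that case and gives the exact condition.

2. In [1], the definition of $\mathcal T$ is written with all times, but the proofs treat tightness as a property of $t\to\infty$, as we do. The two definitions agree for stochastically continuous semigroups. In general the all-times reading makes Theorem 1.1(i) false (Example 2). Theorem 1.2 holds under either reading (Section 5).

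### 1.3 Previous proofs

Under the stronger e-property, existence of invariant measures from a lower bound is due to Szarek [2] and Lasota–Szarek [3]. The analogue of (C) is due to Komorowski–Peszat–Szarek [4]. For the analogue of (D), see Szarek–Worm [5]. Eventual continuity was introduced by Jaroszewska [6] and Gong–Liu [7], and [7] proves existence in discrete time.

The only previous proof I know of the whole set of results is in [1], mainly in Sections 6.1–6.3. It has five main parts:

- a sliding-hump construction for $\operatorname{supp}\mu\subset\mathcal T$;
- a longer construction under $(\mathcal C_1)$, with nested balls, repeated diagonal extractions and three lemmas from [7];
- a separate argument that tightness implies convergence;
- a measure-splitting argument for mean ergodicity;
- an inductive measure-splitting argument for the e-property.

Later, Li and Liu [10] derived mean ergodicity from eventual continuity at one point and $(\mathcal C_2)$, assuming $\mathcal T=X$. Liu and Wan [11] proved the one-point statement (D) for càdlàg Feller processes, with extensions to stronger topologies, by a coupling approach. Thus the one-point form of (D) is not new.

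### 1.4 What is new

The main contribution is the proof of (A). One short argument about a single test function replaces the first three parts listed above. It gives convergence as well as tightness, and it needs CEC only at $z$. A three-line maximum principle then replaces both measure-splitting arguments. No sample paths, couplings or pointwise ergodic theorems enter the proofs of Theorems 1 and 2. The corrections to [1] are also new, as far as I know.

Beyond basic measure theory, these proofs use only the theorems of Baire, Prokhorov and Tietze, the portmanteau theorem, and the existence of Banach limits. The three lemmas of Section 2 are known in substance, but we prove them in full.

Two ideas are borrowed. Wędrychowicz and Wiśnicki [12] obtained invariant measures from weak sequential completeness, under an e-property for $C_b$. The use of Baire's theorem to find an open set with uniform large-time bounds appears in [8], and again in [9] and [1].

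## 2. Three lemmas

We first record some routine facts. The operators $P_s$ and $Q_t$ all commute, and $t\mapsto Q_tg(x)$ is continuous on $(0,\infty)$ for $g\in B_b$. Each $Q_t$ is Feller by dominated convergence. By the portmanteau theorem, $P_t$ and $Q_t$ preserve bounded lower semicontinuous functions and bounded upper semicontinuous functions.

Since $t(P_sQ_tg-Q_tg)=\big(\int_t^{t+s}-\int_0^s\big)P_rg\,dr$, we have
$$\|KQ_tg-Q_tg\|_\infty\le\frac{2s}{t}\|g\|_\infty\qquad\text{for }K\in\{P_s,Q_s\},\ g\in B_b.\tag{1}$$
In particular, every weak limit of $Q_{t_k}(x,\cdot)$ with $t_k\to\infty$ is invariant. Finally,
$$Q_t(x,\cdot)\le2\,Q_{\lceil t\rceil}(x,\cdot)\qquad(t\ge1),\tag{2}$$
so integer times suffice in the definition of $\mathcal T$ and in $(\mathcal C_1)$–$(\mathcal C_3)$.

The first lemma is a case of weak sequential completeness for measures; see [13, 14]. Our proof is modelled on the classical category proof of the Vitali–Hahn–Saks theorem.

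**Lemma 1.** *Let $\nu_n$ be probability measures on $X$ such that $\nu_n(f)$ converges for every $f\in L_b$. Then $(\nu_n)$ is tight and converges weakly to a probability measure.*

*Proof.* Fix $\varepsilon>0$ and a dense sequence $(x_j)$. Let $L$ be the set of $\varepsilon^{-1}$-Lipschitz functions $X\to[0,1]$. Under pointwise convergence, $L$ is compact and is metrized by $\sum_j2^{-j}|f(x_j)-g(x_j)|$. Each $\nu_n$ is continuous on $L$ by dominated convergence. The closed sets
$$F_N=\{f\in L:|\nu_n(f)-\nu_N(f)|\le\varepsilon\text{ for all }n\ge N\}$$
cover $L$. By Baire's theorem, some $F_N$ has an interior point $g$.

Put $G_k=\bigcup_{j\le k}B(x_j,\varepsilon)$ and $u_k=\min\{1,\varepsilon^{-1}\rho(\cdot,\{x_1,\dots,x_k\})\}$. Then $u_k\to0$ pointwise. The functions $\max(g,u_k)$ and $\min(g,1-u_k)$ belong to $L$ and tend to $g$, so they lie in $F_N$ for large $k$. Their difference $w_k$ satisfies $1_{X\setminus G_k}\le w_k\le1$ and tends to $0$ pointwise. Hence, for large $k$,
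$$\sup_n\nu_n(X\setminus G_k)\le\sup_n\nu_n(w_k)\le\max_{n\le N}\nu_n(w_k)+2\varepsilon\le3\varepsilon .$$

Apply this with $\varepsilon2^{-i}$ for each $i\ge1$, and intersect the closures of the resulting finite unions of balls. The intersection is closed and totally bounded, hence compact. It has $\nu_n$-measure at least $1-3\varepsilon$ for all $n$. So $(\nu_n)$ is tight. All its weak limit points agree on $L_b$, and Prokhorov's theorem gives convergence. ∎

An *invariant mean* is a positive linear functional $m$ on $B_b$ such that $m(1)=1$ and $m(Q_sg)=m(g)$ for all $s>0$ and $g\in B_b$. Countable additivity is not required. The seminorm $\|g\|_m=m(g^2)^{1/2}$ comes from a positive semidefinite bilinear form, and $\|g\|_m\le\|g\|_\infty$.

The next lemma is von Neumann's mean ergodic theorem, with the minimal-norm proof of G. Birkhoff and F. Riesz.

**Lemma 2.** *If $m$ is an invariant mean and $f\in B_b$, then $\|Q_tf-Q_sf\|_m\to0$ as $s,t\to\infty$.*

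*Proof.* Since $(Q_tg)^2\le Q_t(g^2)$, we have $\|Q_tg\|_m\le\|g\|_m$. Let $C$ be the convex hull of $\{Q_sf:s>0\}$, and let $d=\inf_{g\in C}\|g\|_m$. For $g\in C$, (1) gives $\|Q_tg-Q_tf\|_\infty\to0$, so $\limsup_t\|Q_tf\|_m\le\|g\|_m$. Thus $\|Q_tf\|_m\to d$. Since $(Q_tf+Q_sf)/2\in C$, the parallelogram law gives
$$\|Q_tf-Q_sf\|_m^2\le2\|Q_tf\|_m^2+2\|Q_sf\|_m^2-4d^2\to0.\qquad∎$$

**Lemma 3 (maximum principle).** *Let $0\le u\in B_b$, and put $A_\varepsilon=\{u\le\varepsilon\}$ for $\varepsilon>0$.*

*(a) If $u\le Q_tu$ for all $t>0$, and $\inf_x\sup_tQ_t(x,A_\varepsilon)>0$ for all $\varepsilon>0$, then $u=0$.*

*(b) If $K$ is a Markov kernel preserving a probability measure $\mu$, and $u\le Ku$, then $K1_{A_\varepsilon}=1_{A_\varepsilon}$ $\mu$-a.e.*

*Proof.* (a) Suppose $M=\sup u>0$. Then
$$u(x)\le Q_tu(x)\le M-\tfrac M2\,Q_t(x,A_{M/2}).$$
Taking the infimum over $t$ and then the supremum over $x$ gives $M<M$, a contradiction.

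(b) The function $v=(u-\varepsilon)^+$ satisfies $v\le Kv$ and $\mu(v)=\mu(Kv)$, so $Kv=v$ a.e. As $A_\varepsilon=\{v=0\}$, we get $K(x,A_\varepsilon)=1$ for a.e. $x\in A_\varepsilon$. So $K1_{A_\varepsilon}\ge1_{A_\varepsilon}$ a.e., and the two sides have the same integral. ∎

## 3. Proof of Theorem 1

For $f\in L_b$, put
$$a_t=Q_tf(z),\qquad D(x)=\limsup_{t\to\infty}|Q_tf(x)-a_t|.$$
CEC at $z$ says exactly that, for all $f\in L_b$ and $\varepsilon>0$, the set $\{D<\varepsilon\}$ contains a ball centred at $z$.

### Proof of (A)

*Step 1. There is a closed set $Y\ni z$ such that every nonempty relatively open $U\subset Y$ has $m(1_U)>0$ for some invariant mean $m$, which may depend on $U$.*

If $z\in\operatorname{supp}\mu$ with $\mu$ invariant, take $Y=\operatorname{supp}\mu$ and $m=\mu$.

If $(\mathcal C_1)$ holds, let $Y$ be the support of $\sum_{n\ge1}2^{-n}Q_n(z,\cdot)$. Then $z\in Y$ by $(\mathcal C_1)$ and (2), and $Q_n(z,Y)=1$ for all $n$.

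Let $U=G\cap Y\ne\emptyset$ with $G$ open. Then $Q_n1_G(z)>0$ for some $n$. By lower semicontinuity, $Q_n1_G\ge c1_B$ for some $c>0$ and some ball $B$ centred at $z$. By $(\mathcal C_1)$ and (2), there are integers $n_k\to\infty$ with $\inf_kQ_{n_k}(z,B)>0$. Using a Banach limit, define
$$m(g)=\operatorname{LIM}_k\,Q_{n_k}g(z).$$
This is an invariant mean by (1), and
$$m(1_U)=m(1_G)=m(Q_n1_G)\ge c\,m(1_B)>0.$$

*Step 2. For each $f\in L_b$, the numbers $a_t$ converge as $t\to\infty$.*

Fix $\varepsilon>0$ and an open ball $V$ centred at $z$ on which $D<\varepsilon$. The set $V\cap Y$ is nonempty and open in the complete space $Y$. It is covered by the closed sets
$$\{x\in Y:|Q_tf(x)-a_t|\le\varepsilon\text{ for all }t\ge N\},\qquad N=1,2,\dots$$
By Baire's theorem, one of them contains a nonempty relatively open set $U\subset Y$. For this $N$ and all $s,t\ge N$,
$$|a_t-a_s|\,1_U\le2\varepsilon\,1_U+|Q_tf-Q_sf|.$$
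Take the mean $m$ that Step 1 provides for $U$. Applying $\|\cdot\|_m$ gives
$$|a_t-a_s|\le2\varepsilon+m(1_U)^{-1/2}\,\|Q_tf-Q_sf\|_m .$$
By Lemma 2, $\limsup_{s,t\to\infty}|a_t-a_s|\le2\varepsilon$. Since $\varepsilon$ was arbitrary, $a_t$ converges.

*Step 3. Conclusion.*

By Lemma 1, the sequence $Q_n(z,\cdot)$ is tight and has a weak limit $\mu_z$. So $z\in\mathcal T$ by (2), and $\mu_z$ is invariant by (1). By Step 2, $Q_tf(z)\to\mu_z(f)$ as $t\to\infty$ through the reals, for all $f\in L_b$. This is weak convergence. ∎

### The function $D$ is subharmonic

The functions $D_n=\sup_{t\ge n}|Q_tf-a_t|$ are bounded, lower semicontinuous, and decrease to $D$. For $K\in\{P_s,Q_s\}$, (1) gives $D_n\le KD_n+2s\|f\|_\infty/n$. Letting $n\to\infty$, we obtain
$$D\le P_sD,\qquad D\le Q_sD\qquad(s>0).\tag{3}$$
If $\mu$ is invariant, then $|\mu(f)-a_n|=|\mu(Q_nf-a_n)|\le\mu(D_n)$. So whenever (A) applies,
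$$|\mu(f)-\mu_z(f)|\le\mu(D).\tag{4}$$
Below, $A_\varepsilon=\{D\le\varepsilon\}$. This set contains a ball centred at $z$.

### Proof of (B)

By (3), Lemma 3(b) and ergodicity, $\mu(A_\varepsilon)\in\{0,1\}$. Since $z\in\operatorname{supp}\mu$, the value is $1$ for every $\varepsilon>0$. Hence $\mu(D)=0$ for every $f\in L_b$, and (4) gives $\mu=\mu_z$. ∎

### Proof of (C)

Let $\mu$ be any invariant measure. By (3) and Lemma 3(b), $\mu$-almost every $x\notin A_\varepsilon$ satisfies $Q_n(x,A_\varepsilon)=0$ for all integers $n\ge1$. By $(\mathcal C_2)$ and (2), no point has this property. So $\mu(A_\varepsilon)=1$ for every $\varepsilon>0$, and (4) gives $\mu=\mu_z$.

For every ball $B$ centred at $z$, we have $\mu_z(\overline B)\ge\limsup_tQ_t(z,B)>0$. Thus $z\in\operatorname{supp}\mu_z$.

If $x\in\mathcal T$, every weak limit point of $Q_t(x,\cdot)$ as $t\to\infty$ is invariant, hence equals $\mu_z$. By Prokhorov's theorem, $Q_t(x,\cdot)\to\mu_z$. Integrating against $\nu$ and using dominated convergence gives the last assertion. ∎

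### Proof of (D)

By (3), $(\mathcal C_3)$ and Lemma 3(a), $D=0$ on $X$. With (A), this gives $Q_tf(x)\to\mu_z(f)$ for all $x\in X$ and $f\in L_b$. By dominated convergence, $\nu Q_t\to\mu_z$ weakly for every $\nu$.

Conversely, suppose $Q_t(x,\cdot)\to\mu$ for every $x$. Then $Q_tf(x)-Q_tf(z)\to0$ for all $x,z$, so CEC holds everywhere. If $B$ is an open ball centred in $\operatorname{supp}\mu$, then $\liminf_tQ_t(x,B)\ge\mu(B)>0$ for every $x$. This gives $(\mathcal C_3)$. ∎

## 4. Proof of Theorem 2

The function $P_t(\cdot,X\setminus Y)$ is lower semicontinuous and has $\mu$-integral zero, so it vanishes on $Y$. Hence the semigroup restricts to $Y$. By Theorem 1(B), $Q_t(x,\cdot)\to\mu$ for every $x\in Y$. By Tietze's theorem, both this convergence and the Feller property pass to the restriction. So for the first assertion we may assume $X=Y$. Subtracting a constant from $f$, we may also assume $\mu(f)=0$.

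Let
$$h_n(x)=\inf_{r>0}\ \sup\{|Q_tf(y)|:t\ge n,\ \rho(y,x)<r\}.$$
This is the least upper semicontinuous majorant of $\sup_{t\ge n}|Q_tf|$. The functions $h_n$ decrease to some $h\ge0$. By (1), for $t\ge n$,
$$|Q_tf|\le Q_sh_n+2s\|f\|_\infty/n.$$
The right side is upper semicontinuous, so it also majorizes $h_n$. Letting $n\to\infty$ gives $h\le Q_sh$.

Fix $\varepsilon>0$. The closed sets $\{\sup_{t\ge n}|Q_tf|\le\varepsilon\}$ cover $X$, so by Baire's theorem one of them contains a nonempty open set $U$. Then $h\le\varepsilon$ on $U$, and $\liminf_tQ_t(x,U)\ge\mu(U)>0$ for every $x$. Lemma 3(a) gives $h=0$.

Thus, given $x$ and $\varepsilon$, there is an $n$ such that $|Q_tf(y)-Q_tf(x)|\le\varepsilon$ for all $t\ge n$ and all $y$ near $x$. For the remaining times, dominated convergence gives
$$\sup_{\tau\le t\le n}|Q_tf(y)-Q_tf(x)|\le\frac1\tau\int_0^n|P_sf(y)-P_sf(x)|\,ds\to0\qquad(y\to x).$$
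This proves the first assertion.

Now return to the original space, assume stochastic continuity, and let $x\in\operatorname{Int}Y$. If (J) holds, then $\sup_{t\le\tau}|Q_tf(y)-Q_tf(x)|\le\varepsilon$ for some $\tau>0$ and all $y$ near $x$. Together with the first assertion, this is the Cesàro e-property at $x$. Conversely, that property and the convergence $Q_tf(x)\to f(x)$ as $t\downarrow0$ imply (J).

Finally, strong stochastic continuity implies (J), because
$$|Q_tf(y)-f(x)|\le\sup_{s\le t}\|P_sf-f\|_\infty+|f(y)-f(x)|.\qquad∎$$

## 5. Small times

This section justifies the two departures from [1]. It is not used in the proofs above.

Given a Feller semigroup $(S_t)$ and a probability measure $\pi$, restart the motion from $\pi$ at rate one:
$$P_tg(x)=e^{-t}S_tg(x)+\int_0^te^{-s}\pi(S_sg)\,ds .$$
Direct substitution shows that $(P_t)$ is a Feller semigroup. With $\mu=\int_0^\infty e^{-s}\pi S_s\,ds$, we have
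$$\|P_tg-\mu(g)\|_\infty\le2e^{-t}\|g\|_\infty,\qquad\|P_tg-S_tg\|_\infty\le2t\|g\|_\infty.\tag{5}$$
By the first bound, $\mu$ is invariant and ergodic, and $(P_t)$ is CEC everywhere.

**Example 1: Theorem 1.1(iii) of [1] fails as printed.** The fast excursion used here is that of Kukulski and Wojewódka-Ściążko [9, Example 2.6 of the arXiv version]. In their example the bad point lies outside the support of the invariant measure. Restarting puts it in the interior.

Let $X=\{0\}\cup\{1/n,\ n:n\ge2\}\subset\mathbb R$. Under $S_t$, the chain jumps $1/n\to n\to0$, each jump at rate $n$, and $0$ is absorbing. Then
$$S_tg(1/n)=e^{-nt}g(1/n)+nte^{-nt}g(n)+\big(1-(1+nt)e^{-nt}\big)g(0).$$
For $t>0$ this tends to $g(0)=S_tg(0)$ as $n\to\infty$. Since $0$ is the only non-isolated point, $(S_t)$ is Feller. All jump rates are finite, so $(S_t)$ is stochastically continuous, and by (5) so is $(P_t)$.

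Let $\pi$ charge every point. Then $\mu$ does too, so $\operatorname{Int}\operatorname{supp}\mu=X$. The function $f=1_{[2,\infty)}$ is Lipschitz on $X$, and (5) gives
$$Q_{1/n}f(1/n)-Q_{1/n}f(0)=n\int_0^{1/n}nse^{-ns}\,ds+O(1/n)\ \longrightarrow\ 1-\frac2e>0 .$$
So the Cesàro e-property fails at $0$.

**Example 2: tightness can fail as $t\downarrow0$.** Let $X=[0,\infty)\times\mathbb R$ and $S_tg=g\circ\varphi_t$, where $\varphi_0$ is the identity and
$$\varphi_t(u,v)=\Big(u+t,\ \frac{u^2v+t}{(u+t)^2}\Big)\qquad(t>0).$$
Each $\varphi_t$ is continuous. The maps form a semigroup, since $\varphi_t$ adds $t$ to both $u$ and $u^2v$.

Let $\pi$ have a positive density. For $u>0$ we have $\varphi_t(u,v)\to(u,v)$ as $t\downarrow0$, so $\operatorname{supp}\mu=X$. But $\varphi_t(0,0)=(t,1/t)$ leaves every compact set as $t\downarrow0$. By (5), $Q_t((0,0),K)\to0$ as $t\downarrow0$ for every compact $K$. So $\{Q_t((0,0),\cdot)\}_{t>0}$ is not tight, although $(0,0)\in\operatorname{supp}\mu$.

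**The all-times reading of $\mathcal T$.** Let $\mathcal T_0\subset\mathcal T$ be defined using all $t>0$. Under stochastic continuity, $t\mapsto Q_t(x,\cdot)$ extends weakly continuously to $[0,1]$. Prokhorov's theorem then gives $\mathcal T_0=\mathcal T$.

In general, (C) holds a fortiori with $\mathcal T_0$ in place of $\mathcal T$. The assertion $\mathcal T_0\ne\emptyset$ in Theorem 1.2(i) of [1] also follows from (A), by the standard fact that $\mu$-almost every point lies in $\mathcal T_0$ when $\mu$ is invariant.

To check this fact, choose increasing compact sets $K_j$ with $\mu(X\setminus K_j)\le2^{-j}$, and put $W=\sum_{j\ge1}1_{X\setminus K_j}$. Hopf's maximal inequality states that, for a Markov kernel $R$ preserving $\mu$ and an integrable $g\ge0$,
$$\mu\Big\{\sup_n\frac1n\sum_{k<n}R^kg>\lambda\Big\}\le\frac{\mu(g)}{\lambda}.$$
Apply it with $R=P_\delta$ and $g=Q_\delta W$, and let $\delta=2^{-i}\downarrow0$. For $\mu$-a.e. $x$, it follows that $Q_tW(x)$ is bounded over dyadic $t>0$, hence over all $t>0$. Since $W\ge j$ outside $K_j$, every such $x$ lies in $\mathcal T_0$.
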